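# Stability and Strategy-Proofness under Arbitrary Admission Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matching with contracts when each institution has an *admission policy*, an arbitrary correspondence specifying which selections are permissible from each menu. We characterize the policies that guarantee a stable and strategy-proof mechanism. A policy does so if and only if the institution, taken alone, has a stable and strategy-proof mechanism that is *one-for-one*: when an agent lengthens her list, no other unmatched agent becomes matched and the number of matched agents does not fall. First, we show that any collection of such local mechanisms can be combined into a stable and strategy-proof mechanism for the whole market. Second, we show that the condition is necessary, even though a mechanism may resolve an institution's discretion in a way that depends on every report in the market. The result extends the maximal domain theorem of Hatfield, Kominers, and Westkamp (2021) from choice functions to all policies. With contracts, the domain contains policies that no cumulative offer mechanism based on a choice function can respect.

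## 1 Introduction

The theory of matching with contracts (Hatfield and Milgrom, 2005) describes each institution by a choice function, which makes one selection from every menu of contracts. The requirements that institutions actually bring to a market are usually less complete. Priorities have ties, diversity goals come with tolerances, and a regional cap does not say which hospital should give up a position. Such requirements define an *admission policy*, that is, a set of permissible selections from each menu. The standard practice is to look for a well-behaved choice function within the policy and then to run the *cumulative offer mechanism* (henceforth, COM).

For choice functions, the scope of this practice is known. Hatfield, Kominers, and Westkamp (2021; henceforth, HKW) identify three conditions that are sufficient, and necessary in a maximal domain sense, for a stable and strategy-proof mechanism to exist. Their theorem does not say which *policies* can be respected. When a policy contains no suitable choice function, a mechanism might still respect it by making different selections at different preference profiles. It might, for instance, decide whom one school rejects by looking at where the candidates would go next. This paper determines what can be achieved with that freedom.

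Our answer takes as its building block a mechanism for a single institution. We call such a mechanism *one-for-one* if, whenever an agent lengthens her list, the other unmatched agents stay unmatched and the number of matched agents does not fall. We first show that stable, strategy-proof, and one-for-one local mechanisms can always be combined. A cumulative offer process in which each institution reruns its own mechanism has the same three properties (Theorem 1).

Second, and this is our main result, we prove the converse (Theorem 2). Suppose that a stable and strategy-proof mechanism exists in every market consisting of copies of a policy and unit-demand institutions. Then the policy has a local mechanism with the three properties. We assume nothing about the policy, and nothing about the market mechanisms beyond stability and strategy-proofness. It follows that there is a unique largest domain of policies, and that membership can be checked one institution at a time (Corollary 3).

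Third, we ask whether designing choice functions is without loss of generality. It is when each agent has only one contract with the institution (Corollary 4). With several contracts it is not: some policies in our domain are respected by the COM of no choice function at all (Theorem 5).

Section 1.1 discusses related work, and Section 2 sets up the model. Sections 3 and 4 state the results, which are proved in Section 5. Appendix A explains why several copies of the policy are needed for necessity.

### 1.1 Maximal Domains in the Literature

The closest result is that of HKW, which concerns single-valued choice satisfying the irrelevance of rejected contracts. Schlegel (2020) simplifies their characterization when preferences are monotone in contractual terms. Doğan and Erdil (2026) do so when institutions evaluate agents by their attributes, and Bando, Hirai, and Imamura (2025) study choice functions that violate the irrelevance of rejected contracts.

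Our starting point is Hirata and Kasuya (2026). They contrast observable substitutability, which compares menus along one path of offers, with strong observable substitutability, which compares menus across paths. They show that the latter characterizes weak Maskin monotonicity of the COM. The one-for-one condition belongs to the first kind. Theorem 5 shows that stability and strategy-proofness do not even require two paths that reach the same menu to end in the same choice.

For choice correspondences, Erdil and Kumano (2019) and Bansal, Bhattacharya, and Khare (2026) give conditions under which stable matchings exist. Exact results on incentives are available for particular families, such as regional caps (Kamada and Kojima, 2018). Ehlers and Westkamp (2018) study strategy-proof tie-breaking subject to constrained efficiency. Our notions of policy and stability are the *punctual axioms* of Doğan, Imamura, and Yenmez (2022) and their extension to matchings. Their main theorem treats axioms that single out one path independent and size-monotonic choice function.

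The proof of Theorem 1 adapts the counting argument of Hatfield and Milgrom (2005). It also borrows from Gonczarowski, Heffetz, and Thomas (2023) the idea of reading an agent's options off the institution-optimal outcome of the market without her.

Theorem 2 requires a different method from earlier necessity results. With choice functions there is at most one stable and strategy-proof mechanism (Hirata and Kasuya, 2017), so only one candidate has to be refuted. With policies there can be many. We use Ramsey's theorem to find a part of a large market on which an arbitrary mechanism is regular. There we treat rejections as signals passing through a network, a viewpoint that goes back to Mayr and Subramanian (1992).

## 2 Preliminaries

There are finite sets $D$ of *agents*, $H$ of *institutions*, and $\mathcal X$ of *contracts*. Each contract involves one agent and one institution, and $\mathcal X_d$ and $\mathcal X_h$ denote the contracts of $d\in D$ and $h\in H$. An *allocation* is a set of contracts with at most one contract per agent. For sets, we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

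Agent $d$ has a strict preference $\succ_d$ over $\mathcal X_d\cup\{\varnothing\}$, where $\varnothing$ stands for being unmatched. Her set of acceptable contracts is $\mathrm{Ac}(\succ_d)=\{x:x\succ_d\varnothing\}$. We often describe a preference by the ordered list of these contracts.

A *mechanism* maps each preference profile to an allocation. It is *strategy-proof* if no agent can obtain a preferred assignment by changing only her own report.

### 2.1 Policies and Stability

A *policy* for $h$ is a correspondence $\Gamma_h$ that assigns to each menu $X\subseteq\mathcal X_h$ a possibly empty set $\Gamma_h(X)$ of allocations contained in $X$. A *market* is a tuple $(D,H,\mathcal X,(\Gamma_h)_{h\in H})$. Given a profile and an allocation, an agent *claims* a contract if she weakly prefers it to her assignment.

**Definition 1.** An allocation $A$ is *stable* if it assigns only acceptable contracts and $A\cap\mathcal X_h\in\Gamma_h(X_h)$ for each $h$, where $X_h$ is the set of claimed contracts with $h$. A mechanism is stable if its outcome is stable at every profile. □

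For example, $\Gamma_h(X)$ may consist of the best allocations in $X$ under a weak order. It may also consist of those satisfying a list of feasibility, fairness, and non-wastefulness requirements. Constraints that link several schools are covered by treating the schools as one institution and the school as a contractual term.

A *choice function* $C_h$ is a single-valued policy. It satisfies the *irrelevance of rejected contracts* (IRC; Aygün and Sönmez, 2013) if $C_h(X)\subseteq X'\subseteq X$ implies $C_h(X')=C_h(X)$. For such choice functions, Definition 1 is the usual definition of stability. An institution has *unit demand* if it chooses the best acceptable contract according to a strict ranking.

### 2.2 Choice Functions and the HKW Conditions

Given choice functions, the COM works as follows. At each step, an agent who is not held offers her best acceptable contract not yet offered. Each institution holds its choice from all the offers it has received. The process stops when no further offer can be made.

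A choice function satisfies the *HKW conditions* if it satisfies IRC and, in the market where it is the only institution:

- the set of rejected contracts never loses an element along a run of the COM (*observable substitutability*);
- the number of held contracts never falls along a run (*observable size-monotonicity*); and
- the COM is strategy-proof (*non-manipulability via contractual terms*).

HKW prove that if every choice function satisfies these conditions, then the COM does not depend on the order of offers and is the unique stable and strategy-proof mechanism. They also prove that if an IRC choice function violates them, then some market whose other institutions have unit demand has no such mechanism. We use these results only for comparison and in examples.

## 3 Composition of Local Mechanisms

A *local mechanism* for $h$ is a mechanism for the market in which $h$ is the only institution. We say that $\succ'_d$ *expands* $\succ_d$ if either $\mathrm{Ac}(\succ_d)$ is empty, or the two preferences rank the contracts identically and $\mathrm{Ac}(\succ_d)\subseteq\mathrm{Ac}(\succ'_d)$.

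**Definition 2.** Let $U(\succ)$ be the set of agents whom a mechanism leaves unmatched at the profile $\succ$. The mechanism is *one-for-one* if
$$U(\succ)-d\subseteq U(\succ')\qquad\text{and}\qquad |U(\succ')|\le |U(\succ)|$$
whenever $\succ'$ is obtained from $\succ$ by expanding the preference of one agent $d$. □

Thus an expansion changes the set of matched agents only if it gets $d$ matched, and in that case it unmatches at most one other agent.

**Definition 3.** Let $g_h$ be a local mechanism for each $h$. The *composite process* starts with no offers. At each step, an agent held by no institution offers her best acceptable contract not yet offered. Each $h$ then holds the outcome of $g_h$ at the following local profile: every agent ranks her contracts with $h$ as she reported, and exactly those she has offered are acceptable. The *composite mechanism* selects the held contracts once no further offer can be made. □

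**Theorem 1.** *Suppose that each $g_h$ is stable, strategy-proof, and one-for-one. Then the composite process yields an allocation that does not depend on the order of offers, and the composite mechanism is stable, strategy-proof, and one-for-one.*

*Proof.* See Section 5.1. ∎

Under the HKW conditions, the COM of a single institution is one-for-one, because a run at $\succ$ can be continued to a run at $\succ'$. Theorem 1 therefore covers the whole HKW domain, including unit-demand institutions. By uniqueness, the composite mechanism is the COM on that domain.

## 4 Characterization of Implementable Policies

An institution is a *copy* of a policy $\Gamma$ if it is obtained from $\Gamma$ by renaming agents and contracts.

**Definition 4.** A policy $\Gamma$ is *implementable* if a stable and strategy-proof mechanism exists in every market whose institutions are copies of $\Gamma$ or have unit demand. □

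The mechanisms for different markets need not be related. They may also treat identical copies differently, and the selection at one copy may depend on the reports of agents who have no contract with it.

**Theorem 2.** *A policy is implementable if and only if it has a local mechanism that is stable, strategy-proof, and one-for-one.*

*Proof.* See Section 5.2. ∎

Theorem 2 reduces a question about infinitely many markets to a finite question about one institution. Together with Theorem 1, it also shows that implementable policies are always compatible with one another.

**Corollary 3.** *Consider a class of policies that contains all unit-demand choice functions and is closed under taking copies. Every market formed from the class has a stable and strategy-proof mechanism if and only if every policy in the class has a stable, strategy-proof, and one-for-one local mechanism. In that case a composite mechanism can be used in every market.*

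*Proof.* Necessity is Theorem 2, and sufficiency is Theorem 1. ∎

When each agent has a single contract with the institution, a local profile is just a menu. A stable local mechanism is then a selection from the policy, and it is automatically strategy-proof. The two parts of Definition 2 say that rejected sets and numbers of chosen contracts increase with the menu. These are substitutability and size-monotonicity, so we obtain the following.

**Corollary 4.** *A policy with one contract per agent is implementable if and only if it has a substitutable and size-monotonic selection.*

Theorem 2 also gives impossibility results that no moderate tolerance can overcome. Consider an institution with $n$ potential supervisors and $n$ potential trainees, which wants to admit one trainee for each supervisor who applies. Suppose that all trainees apply. Under a one-for-one mechanism, the number of admitted trainees cannot rise as supervisors enter. Hence any implementable policy must tolerate missing the target by at least $n/2$ trainees.

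In view of Corollary 4, one might expect every implementable policy to be respected by the COM of a choice function satisfying the HKW conditions. This fails with contracts. Say that a policy satisfies IRC if $A\in\Gamma(X)$ and $A\subseteq X'\subseteq X$ imply $A\in\Gamma(X')$.

**Theorem 5.** *(a) There is an implementable policy such that, in its single-institution market, the COM of no choice function is stable for the policy.*

*(b) There is an implementable policy satisfying IRC such that, in its single-institution market, the COM of no choice function satisfying the HKW conditions is stable for the policy.*

*Proof.* See Section 5.3. ∎

Three remarks delimit these results. First, mechanisms are deterministic throughout. Second, the markets used for necessity are very large, and their unit-demand institutions have several contracts with each agent. Third, we do not know whether the policy in Theorem 5(b) can be taken to maximize a weak order.

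## 5 Proofs

Fix a stable and strategy-proof mechanism and the reports of all agents but $d$. The *option set* of $d$ consists of the contracts she can obtain by some report. By strategy-proofness, she receives her best acceptable contract in this set, and she is unmatched if there is none.

**Lemma 1.** *Suppose that the mechanism is also one-for-one. Then (a) the option set of $d$ weakly shrinks when another agent expands her preference, and (b) all reports that leave $d$ unmatched lead to the same set of unmatched agents.*

*Proof.* If $d$ is unmatched when only $x$ is acceptable to her, she stays unmatched after an expansion by another agent. This proves (a). For (b), every report expands any fixed report with no acceptable contract. If $d$ is unmatched under both, Definition 2 forces the two sets of unmatched agents to coincide. ∎

### 5.1 Proof of Theorem 1

*Part 1: Stability and independence of the order.* Fix a profile. A *state* is a vector $t$ with $0\le t_d\le|\mathrm{Ac}(\succ_d)|$, at which each $d$ has offered her best $t_d$ contracts. Every state determines the local profiles, whether or not the process reaches it. Repeated use of Definition 2 gives the following.

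> **(M)** If $t\le t'$, then at least as many contracts are held at $t'$ as at $t$. If moreover $t_d=t'_d$, every institution that holds $d$ at $t'$ holds her at $t$.

When an agent makes an offer, all her earlier offers lie outside her local option sets. By Lemma 1(a), they remain outside. Hence only her latest offer can be held, and the outcome is an allocation. At that allocation, the claimed contracts are exactly the offered ones, both in the market and at each local profile. Stability therefore follows from the stability of each $g_h$.

Call a state *settled* if no agent is held twice and every agent who is not held has offered all her acceptable contracts. The terminal state $t^*$ of a run is settled.

A run never passes a settled state $t$. Indeed, suppose that $d$ makes an offer at a state $s\le t$ with $s_d=t_d$. By (M), she is not held at $t$ either, although she has an offer left, which is impossible. So $t^*$ is the least settled state, and it does not depend on the order of offers.

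*Part 2: Settled states.* Let $t\ge t^*$ be a state at which no agent is held twice. An agent who is not held at $t^*$ has no offer left, so by (M) she is not held at $t$. Since at least as many contracts are held at $t$, the same agents are held at the two states, and $t$ is settled.

In particular, the same agents are held at all settled states. Moreover, the coordinatewise maximum of two settled states is settled. Each of its coordinates agrees with one of the two states, so by (M) no agent is held twice there.

*Part 3: Strategy-proofness.* Fix $d$ and the reports of the others. Let $\bar t$ be the greatest settled state when $d$ finds nothing acceptable. By Lemma 1(b), it does not depend on her ranking. Let $V$ be the union of her local option sets at $\bar t$. We claim that, for every report,
$$d\text{ is unmatched}\iff \mathrm{Ac}(\succ_d)\cap V=\emptyset. \tag{1}$$

Suppose that $d$ is unmatched at the terminal state. By Lemma 1(b), withdrawing her offers leaves a state that is settled when she finds nothing acceptable, and this state is at most $\bar t$. Her acceptable contracts lie outside her local option sets there. By Lemma 1(a), they lie outside $V$.

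Conversely, suppose that $\mathrm{Ac}(\succ_d)\cap V=\emptyset$. Starting from $\bar t$, let $d$ offer all her acceptable contracts. She is not held, and the resulting state is settled by Lemma 1(b). By Part 2, she is unmatched at the terminal state. This proves (1).

Now let her best acceptable contract in $V$ be the $j$-th on her list. Run the process while allowing her only $j-1$ offers. By (1), she ends unmatched. Continue while allowing her $j$ offers. By (1), she ends matched, necessarily by her $j$-th contract, and the run is complete. Thus she always receives her best acceptable contract in $V$. As $V$ does not depend on her report, the mechanism is strategy-proof.

*Part 4: The one-for-one property.* Suppose that $d$ expands her preference. A complete run for the old profile is the beginning of a run for the new one; if her old list was empty, this uses Lemma 1(b). The other unmatched agents have no offers left, so Definition 2 follows from (M). ∎

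### 5.2 Proof of Theorem 2

The "if" part follows from Theorem 1. For the "only if" part, let $\Gamma$ be implementable.

We will surround many copies of $\Gamma$ by unit-demand institutions. Some of these serve as outside options, which we can occupy and at which we can observe rejections. Sections 5.2.1–5.2.3 show that the observed rejections depend only on which outside options are occupied. Section 5.2.4 shows that occupying one more option causes at most one new rejection. Section 5.2.5 finds a copy at which it never reverses a rejection, and Section 5.2.6 reads the local mechanism off that copy.

#### 5.2.1 An auxiliary market

Take $m$ copies of $\Gamma$ with disjoint sets of agents, called *applicants*. The number $m$ depends only on $\Gamma$ and is specified in Section 5.2.5. Add the following agents and unit-demand institutions.

- For each applicant $d$ with $k$ contracts, there are institutions $o_{d,0},\dots,o_{d,k}$, called her *ports*. Let $\kappa$ be the number of ports per copy, and put $n=m\kappa$.
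- For each port there is an agent, called its *source*.
- There are institutions called *homes*, each with an agent called its *owner*, and further institutions called *spares*.
- There are $n+10$ further agents, called *floaters*.

Ports, homes, and spares are *posts*. Owners and floaters are *testers*.

It is convenient to treat the priorities of the posts as variable. A *configuration* gives each agent a finite list of items. An item is either one of her contracts with a copy of $\Gamma$ or a *bid* for a post, and she makes at most one bid per post. The configuration also ranks the bids for each post strictly. An agent claims a listed item if she is not assigned an earlier one.

We use the product Ramsey theorem (Graham, Rothschild, and Spencer, 1990). For all $s,k,l,c$ there is an $L$ such that every $c$-coloring of the $s$-tuples of $k$-element subsets of $\{1,\dots,L\}$ is constant on the tuples drawn from some $l$-element sets $L_1,\dots,L_s$.

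**Lemma 2.** *Index the homes by $\mathbb Q$ and the spares by $\mathbb Q$. Consider the configurations in which all but finitely many owners list only their own homes. These configurations can be assigned outcomes so that the following hold.*

- **(P1)** *Each agent gets a listed item or nothing, each post goes to its highest claimed bid if there is one, and each copy of $\Gamma$ receives a permissible selection from its claimed contracts.*
- **(P2)** *Fix the lists of all agents but one and the relative ranks of their bids. Identify a bid of the remaining agent by its post and its position among the other bids. Then she has an option set: whatever her list, she gets its first item in that set, and nothing if there is none.*
- **(P3)** *Outcomes commute with relabeling the homes and their owners by an increasing bijection of $\mathbb Q$. The same holds for relabeling the spares.*

*Proof.* Start with $N$ homes and $N$ spares, and let $\ell$ be the number of agents. Give each agent $L$ contracts with each post, at levels $1,\dots,L$. Each post finds all contracts acceptable and ranks them by level, with ties broken arbitrarily. This finite market has a stable and strategy-proof mechanism. We *realize* a configuration by giving the bids for each post distinct levels in accordance with their ranks. Unlisted contracts are unacceptable and are ranked in a fixed order.

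Consider a tuple consisting of one $\ell$-element set of levels for each post. Color it by the map that sends each configuration to its outcome, with levels forgotten, when it is realized with the lowest levels of these sets. The number of colors does not depend on $L$. For large $L$, we can therefore choose $3\ell$ levels for each post so that all tuples drawn from them have the same color.

Any set of at most $\ell$ of the lowest $2\ell$ chosen levels is an initial segment of an $\ell$-element set of chosen levels. Hence all realizations within the lowest $2\ell$ chosen levels give the same outcome. This outcome satisfies (P1) by stability. For (P2), realize the bids of the other agents at the even-numbered chosen levels. Every position is then available at an odd-numbered level, and strategy-proofness applies.

Next, say that a configuration *involves* a spare if someone bids for it. It involves a home unless its owner lists only that home and nobody else bids for it. By (P1), the owner of an uninvolved home gets it.

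Given $B$, consider a pair consisting of $B$ homes and $B$ spares. Color it by the outcomes of all configurations involving no other homes or spares, after relabeling both sets increasingly by $1,\dots,B$. The number of colors does not depend on $N$. For large $N$, there are $2B$ homes and $2B$ spares on which the color is constant. As before, outcomes of configurations involving only the lowest $B$ of each are invariant under increasing relabelings.

Up to such relabelings, there are countably many configurations, each with finitely many possible outcomes. Let $B\to\infty$ along a subsequence on which each of these outcomes is eventually constant. The limit satisfies (P1) and (P3). Property (P2) says that an agent gets the first listed item that she would get by listing it alone. Each instance of this statement concerns finitely many configurations, so it also passes to the limit. ∎

From now on we work with the outcomes given by Lemma 2.

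#### 5.2.2 Settings and closed systems

We will need to freeze parts of a configuration. A *setting* consists of:

- a set $Y$ of sources;
- a nonempty open interval $I$ of spares;
- a finite set $K$ of *inputs*, each of which is a port or a spare outside $I$;
- a set of *working testers*, containing all but finitely many owners and at least $|K|+4$ floaters;
- distinct working owners $r_y$ for $y\in Y$, whose homes we denote by $u_y$; and
- a *background*, described next.

Each $y\in Y$ lists her own port first. The background fixes these first bids, the lists of all agents other than $Y$ and the working testers, and the relative ranks of all those bids.

The *working posts* are the inputs, the spares in $I$, and the homes of working owners. Working testers bid only for working posts. We require that the only working posts with background bids are inputs, where those bids rank below all others.

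Each $y\in Y$ has a second and last bid, which ranks above all other bids for its post. Unless we say otherwise, it is for $u_y$. We call $y$ *active* if she does not get her own port, and *inactive* otherwise; this is her *status*. Property (P2) gives the following.

> **(T)** The status of $y$ does not depend on her second bid. If $r_y$ lists $u_y$ first and only $y$ and $r_y$ bid for it, then the status of $y$ does not depend on the rest of $r_y$'s list.

The second statement holds because $r_y$ gets $u_y$ exactly when $y$ is inactive.

Fix $e\in Y$. Let $Z$ be a set of working testers whose bids are ranked by one common order. A post is *blocked* if it is the first item of an agent outside $Z+e$ whose bid outranks those from $Z$. We call $Z$ a *closed system for $e$* if:

- at each unblocked post listed in $Z$, the bids from $Z$ outrank all bids from outside $Z+e$; and
- serial dictatorship in the common order, over the unblocked posts, matches every member of $Z$.

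The system *fills* the posts assigned by this serial dictatorship.

**Lemma 3.** *The status of $e$ is unchanged if a closed system for $e$ is replaced by another one that has the same testers and fills the same posts.*

*Proof.* If the port of $e$ is filled, she is active in both cases, so suppose that it is not. To *test* a filled post $s$ means to place the second bid of $e$ on $s$. By (T), this does not affect her status. If a tester gets $s$ during the test, then $e$ is inactive.

Let $z\in Z$ be assigned $s$ by the serial dictatorship, and test $s$. By (P1), $z$ gets $s$ if $e$ is inactive. She gets no earlier item in either case, since an additional competitor makes no new post available in a serial dictatorship. So her bid for $s$ is in her option set if and only if $e$ is inactive. The same is true after she deletes all her other items, and by (P2) her option set is unchanged. Hence the deletion preserves the status of $e$. We may therefore assume that every member of $Z$ lists a single post.

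It remains to show that two members $z_1,z_2$ can exchange their posts $s_1,s_2$. Suppose that $e$ is inactive. Take a working owner $c$ whose home $p$ is not involved. Rank bids for $s_1$ in the order $z_2,c,z_1$, and bids for $s_2$ in the order $z_1,z_2$. Make the following changes in turn.

1. $z_1$ changes her list to $(s_1,s_2)$. Test $s_1$.
2. $z_2$ changes her list to $(s_2,s_1)$. Test $s_2$.
3. $c$ changes her list to $(s_1,p)$. Test $p$.
4. $z_1$ changes her list to $(s_2)$. Test $s_2$.

If $e$ is inactive before a change, then the agent making it gets the tested post before the change. This is immediate in the first three steps. In the fourth, $c$ claims $s_1$, so $z_1$ does not get it and obtains $s_2$.

By (P2), the agent also gets the tested post after the change, unless she gets an earlier item. That could only happen in the third step. But if $c$ got $s_1$, then $z_1$ would claim $s_2$, so $z_2$ would claim $s_1$ and outrank $c$. Thus $e$ remains inactive throughout.

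At the end, $z_1,z_2,c$ form a closed system in this order, in which they take $s_2,s_1,p$. Reducing to single-item lists completes the exchange. The same argument applies to the reverse exchange, so the status of $e$ is preserved. ∎

#### 5.2.3 Only the occupied inputs matter

A *route* is a finite set of working testers, with lists and a common order, that has the following properties. The highest member lists her own home first, and no other member lists it; this home is the *entry*. Serial dictatorship matches all members even when the entry is taken by an outsider. The one additional post that is filled in that event is a spare in $I$, called the *end*. A route is *simple* if it has only one member, who lists the entry and the end.

A configuration is *regular for* $b\in Y$ if it satisfies three conditions.

- Each $y\in Y-b$ has her second bid on the entry of a route, and these routes share no tester and no listed post.
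- The remaining working testers form a closed system for $b$ that lists no post listed by a route.
- The *footprint* contains every working home. The footprint consists of the entries, the posts filled by the routes when their entries are taken, and the posts filled by the closed system.

Two spares are *adjacent* if no other listed spare lies between them.

**Lemma 4.** *In each setting there are sets $\Phi(S)\subseteq Y$, for $S\subseteq K$, with the following property. Take a configuration that is regular for $b$, in which the route of each $y\neq b$ has entry $u_y$ and the footprint meets $K$ in $S$. Suppose that either*

1. *all routes are simple; or*
2. *all routes but one are simple, the remaining route uses neither $r_b$ nor $u_b$, and the closed system fills at least two spares in $I$, one of them adjacent to the end of that route.*

*Then $b$ is active if and only if $b\in\Phi(S)$.*

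*Proof.* Fix distinct $a,b\in Y$, and fix simple routes for all other sources. Consider configurations that are regular for $b$, in which $a$ bids for the entry of a route $M$ and the footprint is $O$. We say that they *represent* $(M,O)$. By Lemma 3, $b$ has the same status in all of them. Write $\beta(M,O)=1$ if she is active and $\beta(M,O)=0$ otherwise.

Define $\alpha(N,O)$ in the same way as the status of $a$ when $b$ bids for the entry of $N$. Let $\sigma(q)$ be the simple route from $u_a$ to $q$.

*Claim 1. Suppose that $\beta(M,O)=1$. Let $N$ and $N'$ have the same entry and share no tester or listed post with $M$. Then $\alpha(N,O)=\alpha(N',O)$ whenever both are defined.*

Let $u$ and $v$ be the entries of $M$ and $N$. Let $a$ bid for $u$ and $b$ for $v$, with both routes present. Choose a working tester $z$ who belongs to none of the routes under consideration, and rank her above the other testers. Give the remaining working testers single-item lists that fill the remaining posts of $O$. The numbers agree, because $z$ and $N$ together have as many testers as $N$ contributes posts to the footprint.

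If $z$ lists $(v)$, the configuration represents $(M,O)$. Hence $b$ is active, and $v$ is not in the option set of $z$. If $z$ lists $(u)$, the status of $a$ is $\alpha(N,O)$. Hence $u$ is in her option set if and only if $\alpha(N,O)=0$.

Now let $z$ list $(v,u)$. She claims $u$, and she gets it exactly when $a$ is inactive. So the status of $a$ is again $\alpha(N,O)$. In this configuration $v$ is blocked by $z$. The members of $N$ and the testers with single-item lists therefore form a closed system for $a$. Its set of testers and the posts it fills are the same for $N'$ as for $N$. Lemma 3 proves the claim.

*Claim 2. Let $M$ and $M'$ have entry $u_a$, share only $r_a$ and $u_a$, and use neither $r_b$ nor $u_b$. Suppose that $\beta(M',O)=1$, and that $O$ contains a spare $q^*\in I$ listed by neither route and by none of the fixed simple routes. Take a configuration representing $(M,O)$ in which $r_b$ lists only $u_b$ and no other tester lists it. Suppose that $b$ is active after $r_a$ changes the items following $u_a$ on her list, without bidding for $u_b$. Then $\beta(M,O)=1$.*

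Suppose that $\beta(M,O)=0$. Let $r_b$ append a bid for $u_a$ that outranks the bid of $r_a$. By (T), this leaves the status of $b$ unchanged under either list of $r_a$.

Under the changed list, $b$ is active. So $r_b$ claims $u_a$, and $r_a$ does not get it. By (P2), $r_a$ does not get it under her original list either. There $b$ is inactive and $r_b$ stays at $u_b$, so $a$ must be active. In other words, $\alpha(N',O)=1$, where $N'$ is the route consisting of $r_b$, with list $(u_b,u_a)$, followed by $M$.

Let $N$ be the simple route from $u_b$ to $q^*$. In $M'$, replace $r_a$ and $u_a$ by an unused owner and her home, with an index so close that no other index in use lies between. By (P3), this changes neither $O$ nor $\beta(M',O)$. The relabeled route shares nothing with $N$ or $N'$, so Claim 1 gives $\alpha(N,O)=1$. Claim 1 with $a$ and $b$ interchanged now gives $\beta(M,O)=\beta(M',O)=1$, a contradiction.

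*Claim 3. Let $M$ have entry $u_a$ and end $q$, and let it use neither $r_b$ nor $u_b$. Suppose that the closed system fills a spare $q'\in I$ adjacent to $q$ and at least one more spare in $I$. Then $\beta(M,O)=\beta(\sigma(q'),O)$.*

Represent $(M,O)$ with single-item lists in the closed system and with $r_b$ at home. Take an unlisted spare $q''\in I$ adjacent to $q'$ on the side opposite to $q$. Let $\varphi$ be an increasing bijection that sends $q$ to $q'$ and $q'$ to $q''$, and that fixes all other listed spares and all spares outside $I$. Put $O'=O-q+q''$. By (P3),
$$\beta(M,O)=\beta(\varphi M,O'),\qquad \beta(\sigma(q'),O)=\beta(\sigma(q''),O').$$

If $r_a$ changes her list to $(u_a,q'')$, the other members of $M$ join the closed system, and the configuration represents $(\sigma(q''),O')$. So $r_a$ alone can move between $(M,O)$ and $(\sigma(q''),O')$.

If $\beta(\sigma(q'),O)=1$, Claim 2 applied to $M$ and $\sigma(q')$ gives $\beta(M,O)=1$. If $\beta(M,O)=1$, Claim 2 applied to $\sigma(q'')$ and $\varphi M$, with footprint $O'$, gives $\beta(\sigma(q''),O')=1$. This proves the claim.

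We can now prove the lemma. Suppose first that all routes are simple. The number of spares in $I$ filled by the closed system is the number of working floaters minus $|S|$, which is at least four. By Lemma 3 and (P3), the status of $b$ depends only on $S$ and on the left-to-right arrangement of these spares and the ends of the routes. By Claim 3, an end can be exchanged with an adjacent filled spare. Hence only $S$ and the order of the ends can matter.

Suppose that moving the end of $a$'s route from $q$ to an unlisted spare $q''$ changes $b$ from inactive to active. By the previous paragraph, we may assume that the closed system fills a spare $q'$ adjacent to $q''$. Let $O$ be the footprint before the move. Then $\beta(\sigma(q'),O)=1$, because the order of the ends is the same as after the move. Claim 2 gives $\beta(\sigma(q),O)=1$, a contradiction.

Thus only $S$ matters, and this defines $\Phi(S)$. Case 2 reduces to case 1 by Claim 3. ∎

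A *standard configuration for $S$* gives every $y\in Y$ a simple route with entry $u_y$. All other working owners list only their homes. The working floaters have single-item lists that fill $S$ and some spares in $I$, and all these posts and the ends are distinct. By (T) and Lemma 4, the set of active sources in $Y$ is then $\Phi(S)$.

#### 5.2.4 An input activates at most one source

**Lemma 5.** *In every setting, $|\Phi(S+k)\setminus\Phi(S)|\le1$ for all $S\subseteq K$ and $k\in K\setminus S$.*

*Proof.* Suppose that this set contains distinct sources $a$ and $b$. Start from a standard configuration for $S$. Take a spare in $I$ filled by a floater, and let $q$ and $q'$ be unlisted spares in $I$ adjacent to it on its two sides. Let $c$ be another floater who was filling a spare in $I$. Give $r_a$ and $r_b$ the lists
$$r_a:(u_a,q,k),\qquad r_b:(u_b,q,k),$$
and rank the three testers in the order $r_a,r_b,c$.

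To find the status of $b$, we may delete the last two items of $r_b$, by (T). Under either of the following lists for $c$, the testers $r_a$ and $c$ then form a route to which Lemma 4 applies. The status of $a$ is found symmetrically.

- If $c$ lists $(k)$, the route ends at $q$ and the footprint meets $K$ in $S+k$. Both sources are active, so $r_a$ and $r_b$ take $q$ and $k$. Hence $k$ is not in the option set of $c$.
- If $c$ lists $(q,q')$, the route ends at $q'$ and the footprint meets $K$ in $S$. Both sources are inactive, so $c$ gets $q$.

By (P2), $c$ gets $q$ when she lists $(k,q)$. Since she claims $k$, it must then go to $r_a$ or $r_b$. That tester claims $q$ and outranks $c$, contradicting (P1). ∎

#### 5.2.5 Some copy never deactivates a source

A *basic setting* is one in which $Y$ contains all sources, $K$ is the set of all ports, $I=\mathbb Q$, and all testers work. Its background is any profile $\pi$ of lists for the applicants in which each applicant lists only her own contracts and her own ports. At a port, the applicant outranks the source.

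We use the same owners $r_y$ for every $\pi$. For each $S$, we also fix one standard arrangement of the testers, independently of $\pi$.

**Lemma 6.** *In a basic setting, let $T\subseteq K$. Suppose that there are distinct ports $j_1,\dots,j_\rho\in T$ and distinct sources $a_1,\dots,a_\rho$ with $a_s\in\Phi(T-j_s)\setminus\Phi(T)$ for each $s$. Then*
$$\nu(T):=\sum_{j\in T}|\Phi(T-j)\setminus\Phi(T)|\ \ge\ \frac{\rho(\rho-5)}2 .$$

*Proof.* Fix a floater $w$, two spares $q_1<q_2$, and two owners $c_1,c_2$ other than the $r_y$. Let $v_1,v_2$ be their homes. Among testers, rank $c_1,c_2$ lowest and $w$ just above them.

*Step 1: Exceptions.* For each $(j,a)=(j_s,a_s)$, form a *derived setting*. Its sources are $Y-a$, its inputs are $K-j+q_2$, and its interval is $(q_1,q_2)$. Its background consists of the original one, the list of $a$, and the lists
$$r_a:(u_a,v_1),\qquad w:(v_1,v_2),\qquad c_2:(v_2,q_2,j),\qquad c_1:(q_1).$$
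These four testers do not work in the derived setting. Let $\Phi'$ be the map that Lemma 4 provides for it.

Take a standard configuration of the derived setting for $T-j$ in which a floater fills a spare adjacent to $q_2$. Viewed in the basic setting, $r_a,w,c_2$ form a route with end $q_2$, and the footprint meets $K$ in $T-j$. By Lemma 4,
$$\Phi'(T-j)=\Phi(T-j)-a.$$
By Lemma 5, the set $\Phi'(T-j+q_2)\setminus\Phi(T-j)$ has at most one member. Call it an *exception* for $(j,a)$. Interchanging the subscripts 1 and 2 of $c,v,q$, with the same interval, defines at most one more exception.

*Step 2: Two pairs.* Consider two of the pairs, say $(j_1,a_1)$ and $(j_2,a_2)$. Suppose that neither source is an exception for the other pair. We show that $a_2\in\Phi(T-j_1)$ or $a_1\in\Phi(T-j_2)$.

Suppose that both fail, and use the lists
$$r_{a_1}:(u_{a_1},v_1),\qquad c_1:(v_1,q_1,j_2),\qquad r_{a_2}:(u_{a_2},v_2),\qquad c_2:(v_2,q_2,j_1).$$
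Floaters other than $w$ have single-item lists that fill $q_1$, $q_2$, the ports in $T-j_1-j_2$, and spares in $(q_1,q_2)$. The other sources have simple routes ending in that interval. We claim that $w$ gets $v_2$ when she lists $(v_1,v_2)$.

First let $c_2$ list $(v_2,q)$ instead, where $q$ is an unlisted spare adjacent to one filled by a floater. Suppose that $w$ lists $(v_1)$. After the last item of $r_{a_1}$ is deleted, the configuration is regular for $a_1$. The route of $a_2$ consists of $r_{a_2}$ and $c_2$, and the closed system fills exactly the ports in $T-j_1$. By (T) and Lemma 4, $a_1$ is active. So $v_1$ is not in the option set of $w$.

Therefore, when $w$ lists $(v_1,v_2)$, she claims $v_2$ and $c_2$ does not get it. By (P2), $c_2$ still does not get it after returning to her original list. Thus $v_2$ goes to $w$ or to $r_{a_2}$.

We next find the status of $a_2$ in this last configuration. By (T), we may give $r_{a_2}$ a simple route ending in $(q_1,q_2)$. Since $v_1$ is blocked by $w$, the floater at $q_1$ and $c_1$ form a closed system that fills $q_1$ and $j_2$. By Lemma 3, we may let $c_1$ list only $q_1$ and the floater list only $j_2$.

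The result is a standard configuration for $T-j_1+q_2$ in the setting derived from $(j_1,a_1)$. As $a_2$ is neither in $\Phi(T-j_1)$ nor an exception, she is inactive. Hence $r_{a_2}$ does not claim $v_2$, and $w$ gets it, as claimed.

By symmetry, $w$ gets $v_1$ when she lists $(v_2,v_1)$. These two outcomes contradict (P2).

*Step 3: Counting.* At most $2\rho$ of the $\binom\rho2$ sets $\{s,s'\}$ involve an exception. For each other set, Step 2 gives $a_{s'}\in\Phi(T-j_s)\setminus\Phi(T)$ for one ordering of $s$ and $s'$. These contributions to $\nu(T)$ are distinct, so $\nu(T)\ge\binom\rho2-2\rho$. ∎

Write $\Phi^\pi$ for the map of the basic setting with background $\pi$. Call a copy *bad at* $(\pi,T)$ if $a\in\Phi^\pi(T-j)\setminus\Phi^\pi(T)$ for some port $j\in T$ and some source $a$, both belonging to that copy.

**Lemma 7.** *If $m$ is large enough, there is a copy $h$ and a choice of applicants' lists and occupied ports at the other copies such that $h$ is not bad for any choice of lists and occupied ports at $h$.*

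*Proof.* Draw $\pi$ uniformly at random. Independently, draw $\lambda$ uniformly from $[0,1]$, and include each port in $T$ independently with probability $\lambda$. Then $|T|$ is uniform on $\{0,\dots,n\}$, and $T$ is uniform given its size.

Fix $\pi$, and let $T_0\subset\dots\subset T_n$ be a uniformly random maximal chain of sets of ports. At most $n$ sources are active at $T_0$. By Lemma 5, at most $n$ activations occur along the chain, so at most $2n$ deactivations occur. Hence
$$\mathbb E\,\nu(T)=\frac1{n+1}\sum_{s=1}^n s\;\mathbb E\,|\Phi^\pi(T_{s-1})\setminus\Phi^\pi(T_s)|\le 2n .$$

Let $\rho$ be the number of bad copies. Different copies have different ports and sources, so Lemma 6 gives $\mathbb E[\rho(\rho-5)]\le4n$. By Jensen's inequality,
$$\mathbb E\rho\le5+2\sqrt{m\kappa}.\tag{2}$$

Suppose that the lemma fails, and let $P$ be the number of profiles of lists at one copy. Condition on $\lambda\in[1/3,2/3]$ and on all choices at the other copies. Each copy is then bad with probability at least $3^{-\kappa}/P$. Thus $\mathbb E\rho\ge m\,3^{-\kappa-1}/P$. Since $\kappa$ and $P$ depend only on $\Gamma$, this contradicts (2) for large $m$. ∎

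#### 5.2.6 The local mechanism

Fix $m$, the copy $h$, and the choices at the other copies as in Lemma 7. By Lemmas 5 and 7, the following holds in standard configurations, whatever the applicants of $h$ list.

> **(A)** Occupying one more port of $h$ deactivates no source of $h$ and activates at most one.

Take a local preference profile. Suppose that applicant $d$ ranks her contracts as $x_1,\dots,x_k$ and finds the first $t_d$ of them acceptable. Give her the list
$$(o_{d,0},\,x_1,\,o_{d,1},\,x_2,\,\dots,\,x_k,\,o_{d,k}),$$
and let floaters occupy exactly her ports $o_{d,s}$ with $s<t_d$. Define $g$ to select the contracts that $h$ receives in the resulting standard configuration.

*Stability.* By (P1), $d$ gets either one of $x_1,\dots,x_{t_d}$ or the port $o_{d,t_d}$. So the contracts claimed in the configuration are exactly those claimed at the local profile. By (P1) again, $g$ is stable.

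*The one-for-one property.* The source of $o_{d,s}$ is active for $s<t_d$ and inactive for $s>t_d$. The source of $o_{d,t_d}$ is active exactly when $g$ leaves $d$ unmatched. Hence $h$ has $\sum_d t_d+|U|$ active sources, where $U$ is the set of unmatched applicants.

Raising one $t_d$ by one occupies one more port and changes no applicant's list. By (A), the other unmatched applicants stay unmatched, and $|U|$ does not increase.

It remains to check that $U$ does not depend on the ranking of an applicant $d$ with $t_d=0$. Let $e$ be a source belonging to another applicant, and place her second bid on $o_{d,0}$. By (T), her status is unchanged. Now $d$ gets her first item $o_{d,0}$ exactly when $e$ is inactive. By (P2), this does not depend on the rest of $d$'s list.

Every expansion is a sequence of these two kinds of changes, so $g$ is one-for-one.

*Strategy-proofness.* Fix the preferences of the applicants other than $d$. Let $V_t$ be the set of contracts with $h$ in her option set when her first $t$ ports are occupied. By (P2), $g$ gives her the best acceptable contract in $V_{t_d}$. It suffices to show that $V_t=V_{t+1}$ for $t<k$.

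Let $d$ list $(x,o_{d,k})$, where $x$ is one of her contracts. Then $x$ is in her option set exactly when the source of $o_{d,k}$ is inactive. Since she does not list $o_{d,t}$, occupying that port activates its source. By (A), no other source of $h$ changes status. Hence $x\in V_t$ if and only if $x\in V_{t+1}$. This completes the proof of Theorem 2. ∎

### 5.3 Proof of Theorem 5

*Part (a).* Agent $d$ has contracts $x_0,x_1$, and agent $e$ has contracts $z_0,z_1$. Define a local mechanism $g$ as follows. Each agent gets her best acceptable contract, if any, unless the two best acceptable contracts are $x_i$ and $z_i$ for the same $i$. In that case:

- if $x_{1-i}$ is unacceptable, the outcome is $\{z_i\}$;
- otherwise $d$ gets $x_{1-i}$, and $e$ gets $z_{1-i}$ if it is acceptable and is unmatched if not.

Agent $d$ always gets her best acceptable contract from a set that does not depend on her report. This set is $\{x_{1-i}\}$ if $e$'s list starts with $z_i$, and it is $\{x_0,x_1\}$ if $e$'s list is empty. The corresponding set for $e$ is $\{z_{1-i}\}$ if $d$ lists $(x_i,x_{1-i})$, and it is $\{z_0,z_1\}$ otherwise. So $g$ is strategy-proof.

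These sets shrink under expansions by the other agent. Moreover, an expansion unmatches the other agent only when it gets the expanding agent newly matched. So $g$ is one-for-one.

Let $\Gamma(X)$ consist of the outcomes of $g$ at the profiles where $X$ is the claimed set. Then $g$ is stable, and $\Gamma$ is implementable by Theorem 1. A singleton menu must be accepted, and for $i\in\{0,1\}$,
$$\Gamma(\{x_i,z_i\})=\{\{z_i\}\},\qquad \Gamma(\{x_0,x_1,z_i\})=\{\{x_{1-i}\}\},$$
$$\Gamma(\{x_i,z_0,z_1\})=\emptyset,\qquad \Gamma(\{x_0,x_1,z_0,z_1\})=\{\{x_0,z_0\},\{x_1,z_1\}\}.$$

Suppose that the COM of a choice function $C$ is stable for $\Gamma$. Then $C$ accepts singletons. The lists $(x_i)$ and $(z_i)$ force $C(\{x_i,z_i\})=\{z_i\}$. The lists $(x_i,x_{1-i})$ and $(z_i)$ then force $C(\{x_0,x_1,z_i\})=\{x_{1-i}\}$.

Consequently, all four contracts are offered under the lists $(x_i,x_{1-i})$ and $(z_i,z_{1-i})$. The only stable allocation there is $\{x_{1-i},z_{1-i}\}$. So $C$ must choose this set from the full menu for both values of $i$, which is impossible.

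*Part (b).* Agent $d$ has contracts $x,x_0,x_1$, and agent $e$ has $y_0,y_1$. Two further agents have one contract each, $z_0$ and $z_1$. The institution has two seats, and seat $i\in\{0,1\}$ ranks its contracts in the order $x,y_i,x_i,z_i$.

Regard $x$ as a contract for seat 1 if $x_1\succ_d x$, and for seat 0 otherwise. Let $g$ be the composite mechanism of the two unit-demand seats, applied after this translation. Both versions of $x$ are always in the option set of $d$, so $g$ is strategy-proof by Theorem 1. The translation preserves expansions, so $g$ is also one-for-one.

Let $A\in\Gamma(X)$ if $A\subseteq X$ and there is a profile at which $g$ selects $A$ and every contract in $X$ is claimed. This policy satisfies IRC and is implementable.

The policy always accepts $x$ when it is claimed, and it rejects $y_i$ only when it accepts $x$. It never accepts both $x$ and $y_i$ when $x_i$ is claimed. For $i=1$, this follows from the translation. For $i=0$, it would require both $x_0$ and $x_1$ to be rejected before $x$ is offered. But until then $e$ makes at most one offer, and $x_i$ can be rejected only in favor of $y_i$.

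Suppose that $C$ satisfies the HKW conditions and its COM is stable for $\Gamma$. When $d$ lists $(x_i,x)$, $e$ lists $(y_i)$, and the others list nothing, the only allocation stable for $\Gamma$ is $\{x\}$. So $C(\{x_i,x,y_i\})=\{x\}$, and IRC gives $C(\{x,y_i\})=\{x\}$ for both $i$. Profiles of single-item lists give $C(\{y_i,z_i\})=\{y_i\}$ for both $i$, and $C(\{x,z_0,z_1\})=\{x,z_j\}$ for some $j$.

Contracts of distinct agents can be offered in any order. By observable substitutability, $C$ therefore rejects $y_j$, $z_j$, and $z_{1-j}$ from $\{x,y_j,z_0,z_1\}$. It thus chooses fewer contracts from this menu than from $\{x,z_0,z_1\}$, contradicting observable size-monotonicity. ∎

## Appendix A: More on the Number of Copies

In the necessity theorem of HKW, one institution that violates the conditions is enough to destroy existence. For policies this is no longer true, so Definition 4 cannot be restricted to markets with a single copy.

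**Fact 6.** *There is a policy that is not implementable, although a stable and strategy-proof mechanism exists in every market consisting of one copy of it and unit-demand institutions.*

*Proof.* Three agents have one contract each, $x$, $y_1$, and $y_2$. The policy always accepts $y_1$ and $y_2$ when they are claimed. A claimed $x$ must be rejected if neither $y_i$ is claimed and accepted if both are. Either decision is permitted otherwise. No selection is substitutable, so the policy is not implementable by Corollary 4.

Take a market with one copy, and regard the copy as three unit-demand seats, one for each contract. Let $f^+$ be the COM. Let $f^-$ be the COM after adding a fictitious agent who applies only to the seat for $x$ and outranks $x$ there. Let $n^+$ and $n^-$ be the numbers of contracts $y_i$ signed under the two mechanisms.

The fictitious agent's entry empties no seat or institution and matches no previously unmatched real agent. Hence $n^+\le n^-\le n^++1$. Moreover, $n^+=n^-$ if her entry unmatches a real agent, since the total number of contracts then cannot rise.

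Define $f=f^+$ when $n^+\ge1$, and $f=f^-$ otherwise, omitting the fictitious agent's contract. In the second case $n^-\le1$, so $f$ is stable for the policy.

Fix an agent and the reports of the others, and let $V^-\subseteq V^+$ be her option sets under the two mechanisms. A stable allocation remains stable if she reports only her assignment as acceptable. With unit-demand institutions, all stable allocations fill the same institutions (Hatfield and Milgrom, 2005). Hence $n^+$ depends on her report only through her assignment under $f^+$, and likewise for $n^-$. Let $n^0$ be the value of $n^-$ when she is unmatched.

If her assignment under $f^+$ is null or lies in $V^-$, the two mechanisms give her the same assignment. Otherwise it is some $z\in V^+\setminus V^-$. When she lists only $z$, the fictitious agent's entry unmatches her, so $n^+=n^0$ whenever $f^+$ assigns her $z$.

Consequently, if $n^0\ge1$, her assignment under $f$ agrees with $f^+$ for all her reports. If $n^0=0$, it agrees with $f^-$ for all her reports. In either case she cannot gain by misreporting. ∎
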